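\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{constr}[thm]{Construction}
\newtheorem{defn}{Definition}
\newtheorem{note}{Remark}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The Largest File Size of Codes with Local Regeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a code with local regeneration, a failed node is repaired inside a short regenerating code of length $N$. Kamath, Prakash, Lalitha and Kumar bounded the file size of such a code in terms of its length $n$ and its minimum distance. Under all-symbol locality their bound is attained when $N$ divides $n$. In this paper, we prove a sharper bound that accounts for the overlap forced at all other lengths. It holds for nonlinear codes and for every rank accumulation profile. Explicit linear codes attain it for every $n\ge 2(N-1)^2$ and every minimum distance, so the largest file size of MBR-local and MSR-local codes is determined in this range. The threshold cannot be lowered. Shorter lengths are not completely settled here, and we show that a complete answer for them would determine the largest number of edges in a graph of given order and girth. Under information locality, we determine the largest file size for every length.
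\end{abstract}

\section{Introduction}\label{sec:intro}

A distributed storage system spreads a file of $K$ symbols over $n$ nodes, each holding $\alpha$ symbols of $\F_q$. The file should be recoverable from any $s$ nodes, which means that the minimum distance satisfies $d_{\min}\ge n-s+1$. A failed node should also be cheap to replace. Regenerating codes \cite{Dim} limit the amount of data downloaded during a repair, and codes with locality \cite{Gop} limit the number of nodes contacted. We ask how large $K$ can be when both limits are imposed.

\subsection{Regenerating Codes}

An exact-repair $((N,r,d),(\alpha,\beta))$ regenerating code, $r\le d<N$, has $N$ nodes, any $r$ of which determine the rest. Each node can be rebuilt from $\beta$ symbols sent by each of any $d$ others. The two ends of the storage-bandwidth trade-off are the minimum storage (MSR) and minimum bandwidth (MBR) codes. Both exist for all $(N,r,d)$, see \cite{YeBarg,PM}.

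A linear code has \emph{uniform rank accumulation} (URA), with \emph{profile} $(a_1,\ldots,a_N)$, if every set of $x$ nodes has rank $a_1+\cdots+a_x$. Linear MSR and MBR codes have this property \cite{RBT,KPLK}. Their profiles vanish for $i>r$, and for $i\le r$ they are
\[
a_i=\alpha\quad\text{(MSR)},\qquad\qquad a_i=(d-i+1)\beta\quad\text{(MBR)}.
\]

\subsection{Codes with Local Regeneration}

Codes whose local codes are regenerating codes were introduced by Kamath, Prakash, Lalitha and Kumar \cite{KPLK} and, independently, by Rawat, Koyluoglu, Silberstein and Vishwanath \cite{Raw}. Let the local codes have length $N=r+\delta-1$ (written $n_L$ in \cite{KPLK}) and dimension $K_L=a_1+\cdots+a_N$. Define $P$ on all integers by
\begin{equation}\label{eq:P}
P(x)=a_1+\cdots+a_x\quad(0\le x\le N),\qquad P(x+N)=P(x)+K_L .
\end{equation}
The URA bound \cite[Thm.~5.1 and Cor.~5.2]{KPLK} states that
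\begin{equation}\label{eq:URA}
K\le P(s).
\end{equation}
For $N\mid n$, all-symbol MSR-local codes attaining \eqref{eq:URA} appear in \cite{KPLK,Raw}. All-symbol MBR-local codes attaining it appear in \cite{KPLK} for $K_L\mid K$, in \cite{MBR} for general $K$, and in \cite{KNK} over fields of linear size, always with $N\mid n$.

When $N\nmid n$, the local codes must overlap. If $a_1>a_2$, as for MBR codes, overlap prevents a code from being both distance-optimal and rate-optimal with respect to \eqref{eq:URA}, by \cite[Thm.~5.4]{KPLK}. We know of no earlier determination of the best file size for such profiles and lengths.

\subsection{Other Work on Codes with Locality}

Lengths with $N\nmid n$ have been studied in detail for scalar codes, whose profile is $(1,\ldots,1,0,\ldots,0)$. Song et al.\ \cite{Song} and Westerb\"ack et al.\ \cite{West} decided for many parameters whether the Singleton-type bound can be attained. Wang and Zhang \cite{WZ} found the largest minimum distance for $\delta=2$ and $n\ge (r+1)^2$. Cai et al.\ \cite{Cai} gave an improved bound for general $\delta$ and proved it sharp in certain ranges. Khabbazian \cite{Khab} showed that the case $\delta=2$ is equivalent to an extremal problem on multigraphs, which includes the girth problem.

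Section~\ref{sec:overview} summarizes our results and Section~\ref{sec:prelim} fixes the definitions. The upper bound is proved in Section~\ref{sec:bound} and matched in Section~\ref{sec:constr}. Sections~\ref{sec:info} and~\ref{sec:short} treat information locality and short lengths. Two proofs are deferred to the appendices.

\section{Overview of Results}\label{sec:overview}

\subsection{Results in Summary}

Throughout the paper $n\ge N$ and $r\le s\le n$. We write
\begin{equation}\label{eq:params}
n=mN-t,\qquad s=uN+v,\qquad 0\le t,v<N,\qquad e=\lceil u/2\rceil,
\end{equation}
and we set
\begin{equation}\label{eq:K123}
K_1=P(s+t)-P(t),\qquad K_2=P(s+e)-e\,a_1,\qquad K_3=P(s-u).
\end{equation}
Each of these numbers is at most $P(s)$.

\begin{itemize}
\item \emph{Upper Bound.} Every code with all-symbol locality satisfies $K\le\max\{K_1,K_2,K_3\}$. The code may be nonlinear, and its local codes may be arbitrary exact-repair regenerating codes.
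\item \emph{Optimal Codes.} For all $n\ge2(N-1)^2$, all $s$ and every integer profile, an explicit linear code attains this bound. For the MBR and MSR profiles its local codes can be taken to be MBR and MSR codes.
\item \emph{Information Locality.} The largest file size is $P(s)$ if $n\ge(u+1)N$, and $K_1$ otherwise. The first case was known for linear codes \cite{KPLK,MBR}.
\item \emph{Short Lengths.} For MBR profiles with $r\ge2$, the bound is not always attained at $n=2(N-1)^2-1$. For unrestricted $n$, the problem contains the extremal girth problem.
\end{itemize}

Table~\ref{tab:bounds} lists the bounds.

\begin{table}[h]
\caption{Bounds on File Size}\label{tab:bounds}
\centering
\begin{tabular}{||l|l|l|l||}\hline
Result & Locality & Bound & Attained for\\\hline\hline
URA bound \cite{KPLK} & all-symbol & $P(s)$ & $N\mid n$\\\hline
Theorems \ref{thm:bound}, \ref{thm:capacity} & all-symbol & $\max\{K_1,K_2,K_3\}$ & $N\mid n$, and all $n\ge2(N-1)^2$\\\hline
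Theorem \ref{thm:info} & information & $P(s)$ if $n\ge(u+1)N$, else $K_1$ & all $n$\\\hline
\end{tabular}
\end{table}

\subsection{Overview of Constructions}

The three terms correspond to three ways of absorbing the remainder of $n$ modulo $N$.
\begin{enumerate}[(a)]
\item \emph{Single-Overlap Code:} two local codes share $t$ nodes.
\item \emph{Spread-Overlap Code:} $t$ disjoint pairs of local codes share one node each.
\item \emph{Lengthened Code:} $N-t$ local codes receive one extra node each.
\end{enumerate}
Overlapping and lengthened repair groups are familiar from the scalar case \cite{Song,West,Cai}, and our precoding follows \cite{Raw,MBR,MK}. The main work lies in the converse, which shows that no other arrangement is better, whatever the profile.

\subsection{Performance Comparison}

Table~\ref{tab:example} takes $n=32$ and $((5,3,4),(4,1))$ MBR local codes, whose profile is $(4,3,2,0,0)$. Each construction is the only optimal one of the three for some distance.

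\begin{table}[h]
\caption{MBR-Local Codes of Length $32$ (Largest File Size in Bold)}\label{tab:example}
\centering
\begin{tabular}{||c|c|c|c|c|c||}\hline
$d_{\min}$ & $s$ & URA bound $P(s)$ & $K_1$ & $K_2$ & $K_3$\\\hline\hline
6 & 27 & 52 & \textbf{45} & 42 & 43\\\hline
25 & 8 & 18 & 13 & 14 & \textbf{16}\\\hline
27 & 6 & 13 & 9 & \textbf{12} & 9\\\hline
\end{tabular}
\end{table}

\section{Locality in Vector Codes}\label{sec:prelim}

Fix a profile of real numbers $a_1\ge\cdots\ge a_r>0=a_{r+1}=\cdots=a_N$, where $r<N$. A code is any nonempty set $\cC\subseteq(\F_q^\alpha)^n$, and its file size is $K=\log_q|\cC|$. For $T\subseteq[n]$, let $h(T)$ be the entropy, to base $q$, of the restriction to $T$ of a uniformly random codeword. For a linear code, $h(T)$ is the rank of the nodes in $T$. We always assume $d_{\min}\ge n-s+1$, so that $h(T)=K$ whenever $|T|=s$.

\begin{defn}[Local group]\label{def:group}
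A set $S$ of $N$ nodes is a \emph{local group} if
\[
h(T\cup\{i\})-h(T)\le a_{|T|+1}\qquad\text{for all }T\subset S,\ i\in S\setminus T .
\]
The code has \emph{all-symbol locality} if its local groups cover $[n]$. It has \emph{information locality} if their union $U$ satisfies $h(U)=K$.
\end{defn}

\begin{note}
A URA local code satisfies the inequality with equality, so the class considered in \cite[Thm.~5.1]{KPLK} is included. Any exact-repair $((N,r,d),(\alpha,\beta))$ local code, linear or not, satisfies it with $a_j=\min\{\alpha,(d-j+1)\beta\}$ for $j\le r$. To see this, repair node $i$ from a helper set that contains $T$.
\end{note}

\subsection{Sub-Additivity}

The function $P$ is non-decreasing, and it is concave on each interval $[jN,(j+1)N]$. It is also sub-additive:
\[
P(x+y)\le P(x)+P(y)\qquad(x,y\in\mathbb{Z}).
\]
Indeed, we may assume $0\le y<N$ by \eqref{eq:P}, and then $P(x+y)-P(x)$ is a sum of $y$ terms of the profile with distinct indices.

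For a list of integers, define
\[
\Phi(c_1,\ldots,c_j)=P(s+c_1+\cdots+c_j)-P(c_1)-\cdots-P(c_j).
\]
This depends only on the entries modulo $N$, and the empty list gives $P(s)$. Let $c^{[j]}$ stand for $j$ entries equal to $c$. Since $P(-1)=-a_N=0$,
\[
K_1=\Phi(t),\qquad K_2=\Phi(1^{[e]}),\qquad K_3=\Phi((-1)^{[u]}).
\]

\begin{lem}\label{lem:phi}
The function $\Phi$ has the following properties.
\begin{enumerate}[(a)]
\item Deleting an entry, or replacing two entries by their sum, does not decrease $\Phi$.
\item Suppose the positive entries sum to at most $N-v$ and the negative entries sum to at least $-v$. Then moving a nonzero entry one step towards zero does not decrease $\Phi$.
\item $\Phi(c)$ is non-increasing on $[0,N-v]$ and non-decreasing on $[N-v,N]$. In particular, $\Phi(c)\le K_1$ for every $c$ between $t$ and $N-v$, inclusive.
\item If $1\le c_i\le c\le N$ for all $i$ and $\sum_i c_i\ge c$, then $\Phi(c_1,\ldots,c_j)\le\Phi(c)$ and $\Phi(-c_1,\ldots,-c_j)\le\Phi(-c)$.
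\item $\Phi(1^{[j]})\le K_1$ for $j\ge N-v$, and $\Phi((-1)^{[j]})\le K_1$ for $j\ge v$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:phi}.
\end{IEEEproof}

\section{Upper Bound on File Size Under All-Symbol Locality}\label{sec:bound}

\begin{thm}\label{thm:bound}
Every code of length $n$ with all-symbol locality and $d_{\min}\ge n-s+1$ satisfies
\begin{equation}\label{eq:bound}
K\ \le\ \max\Bigl\{P(s+t)-P(t),\ \ P\bigl(s+\lceil u/2\rceil\bigr)-\lceil u/2\rceil\,a_1,\ \ P(s-u)\Bigr\}.
\end{equation}
\end{thm}

As in \cite{Gop,KPLK}, we build a set of $s$ nodes one local group at a time, using entropy in place of rank as in \cite{PapDim}. The improvement comes from the choice of the order of the groups.

\subsection{Orderings of Local Groups}

Let $\cS$ be a family of local groups that together contain at least $s$ nodes. Assume that $\cS$ is \emph{irredundant}, meaning that no member lies in the union of the others. Given an ordering $S_1,S_2,\ldots$ of $\cS$, put $U_j=S_1\cup\cdots\cup S_j$ and $U_0=\emptyset$. The \emph{overlap} of $S_j$ is $c_j=|S_j\cap U_{j-1}|\le N-1$. We say that $S_j$ is \emph{reached} if $|U_{j-1}|\le s$. An ordering of a subfamily is always regarded as the beginning of an ordering of $\cS$.

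\begin{lem}\label{lem:chain}
In any ordering, $K\le\Phi(c_{i_1},\ldots,c_{i_k})$ for every set $\{S_{i_1},\ldots,S_{i_k}\}$ of reached groups.
\end{lem}
\begin{IEEEproof}
By Definition~\ref{def:group} and submodularity of entropy, adding $x$ new nodes of $S_i$ to $U_{i-1}$ increases $h$ by at most $P(c_i+x)-P(c_i)$. Let $S_j$ be the last reached group and put $x=s-|U_{j-1}|$, so that $0\le x\le N-c_j$. Then
\[
K\le\sum_{i<j}\bigl(K_L-P(c_i)\bigr)+P(c_j+x)-P(c_j)=\Phi(c_1,\ldots,c_j),
\]
because $s+c_1+\cdots+c_j=(j-1)N+c_j+x$. Now delete entries using Lemma~\ref{lem:phi}(a).
\end{IEEEproof}

Call a group \emph{light} if its overlap is at most $t$, and \emph{heavy} otherwise. A \emph{link} is a light group with nonzero overlap. The \emph{yield} of a heavy group $S_j$ is its number $N-c_j$ of new nodes. Thus a heavy group of yield $y$ may be entered in $\Phi$ as $-y$. All these notions depend on the ordering. If an ordered subfamily has $k$ light groups, total link overlap $A$ and total yield $Y$, then its union has
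\begin{equation}\label{eq:size}
kN-A+Y
\end{equation}
nodes.

\begin{lem}\label{lem:facts}
Suppose $t,v\ge1$ and $K>K_1$. In every ordering:
\begin{enumerate}[(a)]
\item the overlaps of the reached links sum to less than $\min\{t,N-v\}$;
\item the yields of the reached heavy groups sum to less than $\min\{N-t,v\}$;
\item every group preceded by at most $u$ light groups is reached;
\item if also $K>\max\{K_2,K_3\}$, then fewer than $e$ links and fewer than $u$ heavy groups are reached.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
If (a) fails, let $c$ be the largest of $\min\{t,N-v\}$ and the overlaps in question. Then $c$ lies between $t$ and $N-v$, and the overlaps sum to at least $c$. Lemma~\ref{lem:chain} and Lemma~\ref{lem:phi}(d),(c) give $K\le\Phi(c)\le K_1$, a contradiction. If (b) fails, let $y$ be the largest of $\min\{N-t,v\}$ and the yields in question. Then $N-y$ lies between $t$ and $N-v$, and in the same way $K\le\Phi(-y)=\Phi(N-y)\le K_1$.

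For (c), consider the first group that is not reached. If at most $u$ light groups preceded it, then by (b) its predecessors would contain fewer than $uN+v=s$ nodes, so it would be reached.

For (d), suppose that $e$ links are reached. By (a) and Lemma~\ref{lem:phi}(b), we may lower their overlaps to $1$, which gives $K\le K_2$. Likewise, $u$ reached heavy groups give $K\le K_3$ by (b).
\end{IEEEproof}

\subsection{Proof of the Upper Bound}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:bound}]
Let $\cS$ be an irredundant cover of $[n]$ by local groups. If one of $t,v,u$ is zero, the right side of \eqref{eq:bound} equals $P(s)$, and Lemma~\ref{lem:chain} applies with the empty list. So let $t,v,u\ge1$, and suppose that $K>\max\{K_1,K_2,K_3\}$.

\emph{Step 1: The local groups form a matroid.}
We first show that if some ordering of a subfamily has at most $u$ light groups, then all its orderings have the same number of light groups. Let $k\le u$ be the least number that occurs. By \eqref{eq:size} and Lemma~\ref{lem:facts}(b),(c), the subfamily contains fewer than $kN+N-t$ nodes. In an ordering with more light groups, all groups up to and including the $(k+1)$th light one are reached. By Lemma~\ref{lem:facts}(a), they contain more than $(k+1)N-t$ nodes. This is impossible.

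Next, form the graph on $\cS$ in which intersecting groups are adjacent. Order each component so that every group after the first meets an earlier one. A component without a link then has exactly one light group. Let $\cM$ be the union of the other components, listed one component after another. In the sequence of light groups of $\cM$, each group of overlap zero is followed by a link. If this sequence had more than $u$ terms, its first $u+1$ terms would be reached and would include at least $\lfloor(u+1)/2\rfloor=e$ links, contrary to Lemma~\ref{lem:facts}(d). Hence $\cM$ has at most $u$ light groups, in this and therefore in every ordering.

Overlaps depend only on the relative order within each component. It follows that for every $\cF\subseteq\cS$, the number $\rho(\cF)$ of light groups is independent of the ordering of $\cF$. It also follows that in any ordering all links belong to $\cM$, and that they are all reached once $\cM$ is moved to the front. By Lemma~\ref{lem:facts}(a),
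\begin{equation}\label{eq:A}
A<t\qquad\text{in every ordering of every subfamily.}
\end{equation}
Adding a group $S$ to $\cF$ leaves $\rho$ unchanged if more than $t$ nodes of $S$ lie in $\bigcup\cF$, and raises it by one otherwise. This increment does not increase as $\cF$ grows. So $\rho$ is the rank function of a matroid on $\cS$, which has no loops.

Finally, in any ordering of all of $\cS$, \eqref{eq:size} gives $Y-A\equiv-t\pmod N$, while \eqref{eq:A} gives $Y-A>-t$. Hence
\begin{equation}\label{eq:Y}
Y\ge A+N-t .
\end{equation}

\emph{Step 2: The circuits of the matroid.}
Let $\cF$ be a circuit with $k$ members and let $\sigma=kN-|\bigcup\cF|$. For $S\in\cF$, let $o_S$ be the number of nodes of $S$ that lie in other members. If $S$ is listed last, it is heavy and the others are light. So $\sigma-o_S<t<o_S$ by \eqref{eq:A}, and $\sigma<2o_S$. A node lying in $j\ge2$ members contributes $j$ to $\sum_S o_S$ and $j-1$ to $\sigma$. Therefore
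\[
k\sigma<2\sum_{S\in\cF}o_S\le4\sigma ,
\]
and $k\le3$.

Call a circuit with three members a \emph{triangle}. Since $o_S>t$, every triangle contains a pair of groups sharing more than $t/2$ nodes, which we call a \emph{close pair}. We claim that all triangles have the same closure. Two triangles with different closures span a flat of rank $3$ or $4$. If the rank is $4$, list a close pair from the first and then a close pair from the second. These four groups are light and have $A>t$, contrary to \eqref{eq:A}. If the rank is $3$, note that the two closures meet in a flat of rank at most one. So we can choose two members of each triangle outside the closure of the other. Any three of these four groups are independent, so they form a circuit with four members. This too is impossible.

Let $\Lambda$ be the common closure of the triangles, or $\Lambda=\emptyset$ if there are none.

\emph{Step 3: A special ordering.}
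The groups outside $\Lambda$ split into parallel classes. Suppose that $k$ classes have more than one member, and list only these, class by class. Within a class, all members after the first are heavy. By Lemma~\ref{lem:facts}(c), the first $\min\{k,u\}$ classes are reached. So $k<u$ by Lemma~\ref{lem:facts}(d), and the total yield of this list is less than $N-t$ by Lemma~\ref{lem:facts}(b).

Now order all of $\cS$. First list $\Lambda$, beginning with a close pair if $\Lambda\ne\emptyset$. Then list the $k$ classes as before, and then the remaining groups. The first member of any class outside $\Lambda$ is light, since otherwise it would lie in a triangle. The yields of the later members are no larger than before. Writing $Y_\Lambda$ for the total yield of $\Lambda$, we get $Y<Y_\Lambda+N-t$. By \eqref{eq:Y},
\[
Y_\Lambda>A .
\]
In particular $\Lambda\ne\emptyset$. The second group is a link, whose overlap $c$ satisfies $t/2<c\le A<t$. So $c\ge2$ and $Y_\Lambda\ge3$. This link is reached, so $e\ge2$ and $u\ge3$ by Lemma~\ref{lem:facts}(d).

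The family $\Lambda$ has two light groups. If $k\le u-2$, every heavy group would be reached, and Lemma~\ref{lem:facts}(b) would contradict \eqref{eq:Y}. So $k=u-1$, and $\Lambda$ and the first $u-2$ classes are reached. Take one heavy group from each of these classes, with yields $y_1,\ldots,y_{u-2}$. Lemmas~\ref{lem:chain} and~\ref{lem:phi}(a) give
\begin{equation}\label{eq:special}
K\le\Phi(c,-Y_\Lambda,-y_1,\ldots,-y_{u-2}).
\end{equation}
By Lemma~\ref{lem:facts}(a),(b), we have $c<N-v$ and $Y_\Lambda+\sum_i y_i<v$. In particular $u+2\le v\le N-3$.

\emph{Step 4: Comparison with $K_1$, $K_2$ and $K_3$.}
Applying Lemma~\ref{lem:phi}(b) to \eqref{eq:special}, we obtain
\begin{align}
K&\le\Phi(1,-3,(-1)^{[u-2]})=K_3-a_1+a_{N-1}+a_{N-2},\label{eq:c1}\\
K&\le\Phi(1,(-1)^{[u-1]})=P(s-u+2)-a_1\le P(s)-(u-2)a_v-a_1.\label{eq:c2}
\end{align}
Since $K>K_3$, \eqref{eq:c1} shows that $a_1-a_{N-1}<a_{N-2}\le a_v$. Let $j=\min\{e,N-v\}$, so that $1\le j\le u-1$. For $i<j$ we have $a_1-a_{v+i}\le a_1-a_{N-1}<a_v$. Hence, by \eqref{eq:c2},
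\[
\Phi(1^{[j]})=P(s)-\sum_{i=1}^{j}(a_1-a_{v+i})\ \ge\ P(s)-(j-1)a_v-a_1\ \ge\ K .
\]
If $j=e$, the left side is $K_2$. If $j=N-v$, it is at most $K_1$ by Lemma~\ref{lem:phi}(e). Either case contradicts our supposition.
\end{IEEEproof}

\begin{note}
Let $a_1>a_2$, $N\nmid n$, $u\ge1$ and $1\le v\le r$. By Lemma~\ref{lem:phi}(a),(c), the right side of \eqref{eq:bound} is at most $\max\{\Phi(1),\Phi(-1)\}=P(s)-\min\{a_1-a_{v+1},a_v\}$. So it is strictly smaller than the URA bound.
\end{note}

\section{Optimal MBR-Local and MSR-Local Codes}\label{sec:constr}

In this section the profile consists of integers and $\alpha=a_1$. Let $\cB^+$ be a linear URA code of length $N+1$ with profile $(a_1,\ldots,a_N,0)$, and let $\cB$ be its restriction to $N$ nodes. Such a code exists for every profile: stack $a_k-a_{k+1}$ Reed--Solomon codes of dimension $k$, for each $k\le r$. For local regeneration, take $\cB^+$ to be an $(N+1,r,d)$ MBR code \cite{PM}, or an $(N+1,r,d)$ MSR code \cite{YeBarg} with its node size $\alpha$. Since $d<N$, its restriction to any $N$ nodes is again an MBR or MSR code.

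\subsection{Precoding}

\begin{lem}\label{lem:precode}
Let $\cD$ be the direct sum of $g<q$ linear codes over $\F_q$ on disjoint sets of nodes, each of dimension at most $\ell$. For $K\le\dim\cD$, the extension of $\cD$ to $\F_{q^\ell}$ has an explicit $K$-dimensional subcode in which every set $T$ of nodes has rank $\min\{K,\operatorname{rank}_{\cD}(T)\}$.
\end{lem}
\begin{IEEEproof}
Let $E_i$ be a generator matrix of the $i$th summand, with $\ell_i\le\ell$ independent rows. The linearized Reed--Solomon code \cite{MP} of dimension $K$ over $\F_{q^\ell}$ has a generator matrix $[G_1|\cdots|G_g]$, where $G_i$ has $\ell_i$ columns, with the following property \cite[Sec.~II]{MK}. For all invertible $\ell_i\times\ell_i$ matrices $A_i$ over $\F_q$, the matrix $[G_1A_1|\cdots|G_gA_g]$ generates an MDS code. Take the code generated by $[G_1E_1|\cdots|G_gE_g]$. Given $T$, complete a basis of the column space of $E_i|_T$ to an invertible matrix $A_i$. The claim follows from the MDS property.
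\end{IEEEproof}

If $K\ge K_L$, precoding preserves every local code, up to extension of the field. It therefore suffices to find direct sums in which every $s$ nodes have large rank.

\subsection{Three Constructions}

For $1\le c<N$, let $\cB_c$ consist of the pairs of codewords of $\cB$ that agree in their first $c$ nodes, with these nodes stored only once. It has length $2N-c$, and its restriction to each of its two \emph{halves} is $\cB$. Suppose that $T$ has $y$ nodes in one half and $y'$ nodes outside that half. The codewords vanishing on that half form a copy of $\cB$ shortened at $c$ nodes. Hence
\begin{equation}\label{eq:twin}
\operatorname{rank}(T)\ \ge\ P(y)+P(c+y')-P(c)\ \ge\ P(|T|+c)-P(c).
\end{equation}

\begin{constr}\label{constr:three}
Define three direct sums of length $n$.
\begin{enumerate}[(a)]
\item \emph{Single-Overlap Code.} $\cD_1$ consists of $\cB_t$ and $m-2$ copies of $\cB$. If $t=0$, it consists of $m$ copies of $\cB$.
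\item \emph{Spread-Overlap Code.} If $m\ge2t$, then $\cD_2$ consists of $t$ copies of $\cB_1$ and $m-2t$ copies of $\cB$.
\item \emph{Lengthened Code.} If $m>N-t$, then $\cD_3$ consists of $N-t$ copies of $\cB^+$ and $m-1-(N-t)$ copies of $\cB$.
\end{enumerate}
Each has all-symbol locality, and its local codes are restrictions of $\cB^+$ to $N$ nodes.
\end{constr}

\begin{lem}\label{lem:ranks}
Every set of $s$ nodes has rank at least $K_1$ in $\cD_1$ and at least $K_3$ in $\cD_3$. If $v+e\le N$, it has rank at least $K_2$ in $\cD_2$.
\end{lem}
\begin{IEEEproof}
For $\cD_1$, use \eqref{eq:twin} and sub-additivity. In $\cD_3$, suppose the set contains exactly $j$ whole copies of $\cB^+$. Then $j\le u$, and by sub-additivity its rank is at least $P(s-j)\ge K_3$.

For $\cD_2$, consider $x$ nodes in a copy of $\cB_1$. If $1\le x\le N$, choose the half in \eqref{eq:twin} so that $y\ge1$. Concavity gives $P(1+y')-P(1)\ge P(y+y')-P(y)$, so the rank is at least $P(x)$. If $x\ge N$, the rank is at least $f(x)=P(x+1)-\alpha$. The function $f$ is concave on $[N,2N-1]$, and $f(N)=P(N)$.

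Add these lower bounds over all summands. If two summands have $N<x<2N-1$, we can move nodes from one to the other, without increasing the total, until one count is $N$ or $2N-1$. So we may assume that $j$ summands have $x>N$, and that all but at most one of them have $x=2N-1$. If $j>e$, then
\[
s\ge e(2N-1)+N+1\ge uN+(N-e)+1>s .
\]
Hence $j\le e$, and the total is at least $P(s+j)-j\alpha=\Phi(1^{[j]})\ge K_2$.
\end{IEEEproof}

\subsection{Optimality of the Constructions}

\begin{thm}\label{thm:capacity}
Suppose that $t=0$ or $m\ge\max\{2t,\,N-t+1\}$. This holds for every $n\ge2(N-1)^2$. Then the largest file size of a code of length $n$ with all-symbol locality and $d_{\min}\ge n-s+1$, over all fields, is exactly
\[
\max\{K_1,K_2,K_3\}.
\]
It is attained by an explicit linear code whose local codes are restrictions of $\cB^+$. For fixed $\cB^+$, the field size is $O(n^{2K_L})$.
\end{thm}
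\begin{IEEEproof}
The upper bound is Theorem~\ref{thm:bound}. Let $i$ be the least index for which $K_i$ is the maximum. If $t=0$, then $i=1$, and otherwise all three codes $\cD_i$ are defined. If $i=2$, then $e<N-v$ by Lemma~\ref{lem:phi}(e). So every $s$ nodes of $\cD_i$ have rank at least $K_i$. Moreover $K_i\ge K_3\ge K_L$, because $s-u\ge r$. Extend the base field to the least size $q>m$ and apply Lemma~\ref{lem:precode} with $K=K_i$ and $\ell=2K_L$.

It remains to check the range, for $t\ge1$. If $m<2t$, then $n\le t(2N-1)-N\le2(N-1)^2-1$. If $m\le N-t$, then $n\le N(N-1)-1<2(N-1)^2$.
\end{IEEEproof}

\begin{cor}
Under the hypothesis of Theorem~\ref{thm:capacity}, if $u\ge2N-3$, the largest file size is $P(s+t)-P(t)$. For MBR local codes with $r=d=N-1$, this equals
\[
P(s)-\beta\min\{vt,\ (N-v)(N-t)\}.
\]
\end{cor}
\begin{IEEEproof}
If $v=0$, then $K_1=P(s)$. Otherwise $e\ge N-v$ and $u\ge v$, and Lemma~\ref{lem:phi}(e) applies. The second statement follows on substituting $a_i=(N-i)\beta$.
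\end{IEEEproof}

\section{Codes with Information Locality}\label{sec:info}

We keep the integer profile of Section~\ref{sec:constr}.

\begin{thm}\label{thm:info}
For every $n$ and $s$, the largest file size of a code with information locality and $d_{\min}\ge n-s+1$, over all fields, is $P(s)$ if $n\ge(u+1)N$, and $K_1$ otherwise. In the second case it is attained with all-symbol locality.
\end{thm}
\begin{IEEEproof}
Let $S_1,\ldots,S_M$ be an irredundant cover of the union $U$ of all local groups. Suppose first that $|U|<s$. The overlaps $c_i$ sum to $MN-|U|$, so
\[
K=h(U)\le\sum_{i=1}^M\bigl(K_L-P(c_i)\bigr)\le-P(-|U|)\le-P(-s)\le K_1\le P(s).
\]
Suppose next that $|U|\ge s$. Then $K\le P(s)$ by Lemma~\ref{lem:chain}. This suffices unless $n<(u+1)N$ and $v\ge1$, in which case $m=u+1$ and $t\ge1$. Assume that $K>K_1$, and apply Lemma~\ref{lem:facts}(a)--(c) and \eqref{eq:size}. If at most $u$ groups are light, then $|U|<s$. Otherwise $|U|>(u+1)N-t=n$. Both are impossible.

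If $n\ge(u+1)N$, then as in \cite{MBR} we precode the direct sum of $u+1$ copies of $\cB$ and $n-(u+1)N$ unconstrained nodes, with $K=P(s)$. Every $s$ nodes have rank at least $P(s)$ by sub-additivity, and so does the union of the local codes. If $n<(u+1)N$, then $u\ge1$ and $K_1=uK_L+P(v+t)-P(t)\ge K_L$, so we may precode $\cD_1$ with $K=K_1$.
\end{IEEEproof}

\section{Codes of Short Length}\label{sec:short}

We first show that the threshold in Theorem~\ref{thm:capacity} is the best possible.

\begin{thm}\label{thm:threshold}
Let $N\ge3$ and $a_2>a_3$, as holds for MBR codes with $r\ge2$. For $n=2(N-1)^2-1$ and $s=2N+1$, every code with all-symbol locality has $K\le K_2-(a_2-a_3)$.
\end{thm}
\begin{IEEEproof}
Here $n$ is the Frobenius number of $N$ and $2N-1$, so it is not a sum of copies of these two numbers. Hence some component of an irredundant cover is neither a single group nor two groups sharing one node. Start an ordering with this component, so that each of its groups after the first meets an earlier one. The first three groups are reached, and either one of them has overlap $c\ge2$, or two have overlap $1$. By Lemmas~\ref{lem:chain} and~\ref{lem:phi}(a),(c), $K\le\Phi(2)=P(s)-a_1+a_3$. On the other hand, $K_2=P(s)-a_1+a_2$.
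\end{IEEEproof}

Theorem~\ref{thm:bound} holds for all lengths, but we have not determined the largest all-symbol file size for every $n<2(N-1)^2$. The next theorem shows that doing so, even for MBR-local codes alone, would solve the extremal girth problem, for which no general formula is known. It is the analogue of Khabbazian's result \cite{Khab} for scalar codes.

\begin{thm}\label{thm:girth}
Let $u\ge2$ and $u+2\le m<t$. Put $N=t^4$ and $v=t^3$, define $n$ and $s$ by \eqref{eq:params}, and take the MBR profile $a_i=N-i$. The following are equivalent.
\begin{enumerate}[(a)]
\item Some code with all-symbol locality and $d_{\min}\ge n-s+1$ has $K>P(s)-(u+1)v$.
\item Some simple graph with $m$ vertices and $t$ edges has no cycle of length at most $u+1$.
\end{enumerate}
When they hold, the code can be taken linear, with repair-by-transfer MBR local codes.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:girth}.
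\end{IEEEproof}

\appendices

\section{Proof of Lemma \ref{lem:phi}}\label{app:phi}

(a) Both statements are instances of sub-additivity.

(b) Let the positive entries sum to $A$ and the negative entries to $-Y$. Put $z=v+A-Y$, so that $A\le z\le N-Y$. Replacing a positive entry $c$ by $c-1$ changes $\Phi$ by $a_c-a_z$, which is nonnegative since $c\le z\le N$. Replacing a negative entry $-y$ by $-y+1$ changes $\Phi$ by $a_{z+1}-a_{N-y+1}$, which is nonnegative since $0\le z\le N-y$.

(c) Apply (b) to the single entry $c$ when $c\le N-v$, and to the single entry $c-N$ when $c\ge N-v$.

(d) Keep the shortest initial segment of the list whose sum is at least $c$. Let $y$ be its last entry and $x$ the sum of the others. Then $x$ and $y$ both lie between $x+y-c\ge0$ and $c$. Concavity on $[0,N]$ gives $P(x)+P(y)\ge P(c)+P(x+y-c)$. Together with (a), this gives
\[
\Phi(c_1,\ldots,c_j)\le\Phi(x,y)\le\Phi(c,x+y-c)\le\Phi(c).
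\]
For negative entries, use concavity on $[-N,0]$ instead.

(e) By (a), the two quantities are at most $\Phi(N-v)=\Phi(-v)$. Now apply (c).

\section{Proof of Theorem \ref{thm:girth}}\label{app:girth}

Here $t\ge5$ and $\alpha=N-1$. For $x,y\ge0$ with $x+y\le N$, we have $P(x)+P(y)=P(x+y)+xy$.

\emph{(a) implies (b).}
We have $\Phi(u+1)=P(s)-(u+1)v$ and $\Phi(N-1)=P(s)-(N-v)\le\Phi(u+1)$. By Lemma~\ref{lem:phi}(c), $\Phi(c)<K$ for $u+1\le c\le N-1$. Any $u+1$ groups of an irredundant cover are reached when listed first. If their overlaps summed to more than $u$, then Lemma~\ref{lem:phi}(d), with $c$ the largest of $u+1$ and these overlaps, would give $K\le\Phi(c)$. So their overlaps sum to at most $u$.

Choose $m$ groups of the cover. Their overlaps sum to at least $t$. For each node, join the chosen groups containing it by a path. This gives a loopless multigraph with $m$ vertices and at least $t>m$ edges, in which any $k=u+1$ vertices span fewer than $k$ edges.

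A component with at least $k$ vertices has no cycle of length at most $k$, and in particular no parallel edges. Otherwise the cycle would extend to a connected set of $k$ vertices spanning at least $k$ edges.

Define the \emph{excess} of a component as its number of edges minus its number of vertices. Suppose that a component with fewer than $k$ vertices has positive excess. List it first, and then the others by non-increasing excess. The total excess is positive, so all partial sums are positive. Taking whole components in this order, and then a connected part of the next one, gives $k$ vertices spanning at least $k$ edges. This is impossible.

So the components with fewer than $k$ vertices have excess at most zero, and a larger component exists. Delete the edges of the small components and attach each of their vertices as a leaf to a large one. This does not reduce the number of edges and creates no cycle. Deleting surplus edges gives (b).

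\emph{(b) implies (a).}
Label the edges of the graph by $1,\ldots,t$. For each vertex $g$, take a repair-by-transfer code \cite{RBT}. It has a symbol $z_{g,\{i,j\}}$ for each pair $\{i,j\}\subset[N]$, and node $(g,i)$ stores the $N-1$ symbols whose pair contains $i$. Make the following identifications.
\begin{itemize}
\item For $i,j\le t$, the symbol $z_{g,\{i,j\}}$ is the same for all $g$.
\item If edge $i$ joins $g$ and $g'$, then $z_{g,\{i,j\}}=z_{g',\{i,j\}}$ for all $j>t$, and $(g,i)$ and $(g',i)$ are the same node.
\end{itemize}
There are now $n$ nodes, and each group still has $K_L=\binom N2$ distinct symbols. We show that every set $T$ of $s$ nodes stores at least $K=P(s)-(u+1)v+1$ distinct symbols. Since $K\ge K_L$, it then suffices to let the symbols be the coordinates of an MDS code of dimension $K$.

Let $J$ be the set of groups containing at least $2t$ nodes of $T$, and order the groups with $J$ first. Let $c_g$ be the overlap of group $g$, and let $w_g$ be the number of nodes of $T$ that lie in $g$ and in no earlier group. Exactly $P(c_g+w_g)-P(c_g)$ symbols lie in these $w_g$ nodes and not in the $c_g$ overlap nodes. At most $\binom t2$ of them occur in an earlier group. So $T$ stores at least $R-m\binom t2$ distinct symbols, where
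\[
R=\sum_g\bigl(P(c_g+w_g)-P(c_g)\bigr).
\]
Put $C=\sum_{g\in J}c_g\le t$ and $W=\sum_{g\notin J}w_g$. For $g\notin J$ we have $c_g+w_g\le3t$. Therefore
\begin{equation}\label{eq:R}
R\ge\sum_{g\in J}P(c_g+w_g)-C\alpha+W(N-3t),\qquad \sum_{g\in J}(c_g+w_g)=s+C-W .
\end{equation}
We shall also use
\begin{equation}\label{eq:absorb}
P(uN+y-W)+W(N-3t)\ge P(uN+y)\qquad(6t\le y\le N).
\end{equation}
To see this, read the increments of $P$ backwards from $uN+y$. They form the run $N-y,\ldots,N-1$, followed by copies of the run $0,\ldots,N-1$. Each run is increasing and has mean at most $N-3t$.

Suppose $|J|\le u+1$. Then $J$ spans a forest, so $C\le u$. Sub-additivity, \eqref{eq:R} and \eqref{eq:absorb} give
\[
R\ge P(s+C)-C\alpha=P(s)-Cv-\binom C2\ge P(s)-uv-\binom t2 .
\]

Suppose $|J|\ge u+2$. The numbers $c_g+w_g$, $g\in J$, lie in $[2t,N]$ and sum to less than $(u+1)N$. By concavity, subject to this range and their sum, $\sum_{g\in J}P(c_g+w_g)$ is least when all but at most one of them equal $2t$ or $N$. At most $u$ can equal $N$, so one of them then equals $2t$. Sub-additivity, \eqref{eq:R} and \eqref{eq:absorb} now give
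\[
R\ge P(2t)+P(s+C-2t)-C\alpha=P(s)-Cv-\binom C2+2t(v+C-2t)\ge P(s).
\]

In both cases, $T$ stores at least $P(s)-uv-(m+1)\binom t2$ distinct symbols. Since $(m+1)\binom t2<t^3=v$, this is at least $K$.

\end{document}
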